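\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the regularization of collisions\\ in the one-centre problem with weak forces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Castelli and Terracini proved that the one-centre problem with a singularity of logarithmic type can be regularized by smoothing the potential: the smoothed solutions converge to a path that goes straight through the centre, and the resulting flow is continuous. We give a short and elementary proof. Near the centre the velocity turns much more slowly than the position, while the angle between them varies by at most $\pi/2$, so the velocity hardly turns at all. The argument needs only $V(x)\to+\infty$ and $xV'(x)/V(x)\to0$ as $x\to0^+$.
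\end{abstract}

\section{Introduction}

We consider the planar motion of a particle in a central field whose potential $V\in C^2((0,+\infty))$ is singular at the origin, together with its smoothed versions
\begin{equation}\label{P}
P(\eps):\quad
\begin{cases}
\ddot u=\nabla V_\eps(|u|),\qquad V_\eps(x)=V\bigl(\sqrt{x^2+\eps^2}\bigr),\\[2pt]
(u(0),\dot u(0))=\nu=(q,p)\in(\R^2\setminus\{0\})\times\R^2 .
\end{cases}
\end{equation}
The singular problem is $P(0)$. A solution of $P(0)$ may reach the origin in finite time, and we then speak of a \emph{collision}. We call \emph{classical} the collision-free solutions of $P(0)$ and all the solutions of $P(\eps)$ with $\eps>0$.

The traditional ways of continuing a motion past a collision use changes of the space and time variables \cite{LC,Mg}. Following a suggestion of De Giorgi \cite{DG}, Bellettini, Fusco and Gronchi \cite{BFG} looked instead for limits of the solutions $u_{\eps,\nu}$ of $P(\eps)$. The strongest requirement is that the limit exist however $\eps$ and $\nu$ approach their limiting values. Let $S(V)$ be the set of data, with $q$ in the ball $B_0(\bar R)=\{|q|\le\bar R\}$, that lead to a collision.

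\begin{definition}[\cite{CT}]\label{strong}
The problem $P(0)$ is \emph{strongly regularizable via smoothing of the potential} in $B_0(\bar R)$ if, for the motion inside this ball, the following hold:
\begin{itemize}
\item[(a)] for each $\bar\nu\in S(V)$, the paths $u_{\eps,\nu}$ have a limit as $(\eps,\nu)\to(0,\bar\nu)$;
\item[(b)] the flow of $P(0)$, with each collision solution replaced by this limit, depends continuously on the initial datum.
\end{itemize}
\end{definition}

This fails for $V(x)=x^{-\alpha}$, $0<\alpha<2$, where the apsidal angle tends to $\pi/(2-\alpha)$ as the angular momentum vanishes \cite{BFG,TT}. For $V(x)=-\log x$ the limiting angle is $\pi/2$ \cite{TT}, as for a straight line. Castelli and Terracini \cite[Theorem 1]{CT} proved strong regularizability, in a ball whose radius depends on $V$, for the following class, which contains the logarithm.

\begin{definition}[The set $\mathcal V^*$]
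A function $V\in C^\infty((0,+\infty))$ belongs to $\mathcal V^*$ if
\begin{itemize}
\item[\textbf{i.}] $V(x)\to+\infty$ as $x\to0^+$;
\item[\textbf{ii.}] $V'<0<V''$ near $0$;
\item[\textbf{iii.}] $V'/V''$ is decreasing near $0$;
\item[\textbf{iv.}] the derivative of $V'/V''$ at $0$ is less than $-1/2$;
\item[\textbf{v.}] $V(\lambda x)/V(\lambda)\to1$ as $\lambda\to0^+$, locally uniformly in $x\ge1$.
\end{itemize}
\end{definition}

Their proof writes the apsidal angle and the time of flight as singular integrals with moving endpoints. Uniform bounds for the integrands are drawn from \textbf{iii} and \textbf{iv}, and the limits follow by dominated convergence. Our purpose is to prove the theorem without these integrals. We assume only
\begin{equation}\tag{H}\label{H}
V\in C^2((0,+\infty)),\qquad \lim_{x\to0^+}V(x)=+\infty,\qquad \lim_{x\to0^+}\frac{xV'(x)}{V(x)}=0 .
\end{equation}
This holds throughout $\mathcal V^*$ (Proposition \ref{class}). It also holds for potentials such as $-\log x+2\sin\log x$, which are neither monotone nor convex near $0$. We write $u_{0,\nu}$ for the solution of $P(0)$ continued at each collision time $t_0$ by the \emph{transmission} rule $u(t_0+s)=-u(t_0-s)$ of \cite{CT}.

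\begin{theorem}\label{main}
Let $V\in\mathcal V^*$, or more generally let $V$ satisfy \eqref{H}. Then $P(0)$ is strongly regularizable via smoothing of the potential in every ball $B_0(\bar R)$.

More precisely, let $u_{0,\bar\nu}$ be defined on $[0,T]$. Then so is $u_{\eps,\nu}$ for all $(\eps,\nu)$ near $(0,\bar\nu)$ with $\eps\ge0$, and
\[
\lim_{(\eps,\nu)\to(0,\bar\nu)}u_{\eps,\nu}=u_{0,\bar\nu}\qquad\text{uniformly on }[0,T].
\]
The velocities converge uniformly on each compact subset of $[0,T]$ that contains no collision time of $u_{0,\bar\nu}$.
\end{theorem}

\begin{corollary}\label{log}
For $V(x)=-\log x$ the regularization is global: the conclusion holds for every datum $\bar\nu$ and every $T>0$.
\end{corollary}

The proof compares the polar angle $\theta$ of $u$ with the polar angle $\phi$ of $\dot u$. Near the centre, \eqref{H} gives $|\dot\phi|\le\omega|\dot\theta|$ with $\omega$ small, whatever the smoothing parameter and the angular momentum. On the way to the pericentre $\phi-\theta$ stays in one quadrant. These two facts force $\phi$ to be almost constant, and the symmetry of the orbit about its pericentre does the rest.

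The closest earlier argument we know is that of Saha and Stoica \cite{SS}, who prove block regularizability for the unsmoothed logarithmic potential. They use these same angles as coordinates in a blow-up, and find that $\phi$ is constant on the collision manifold. A blow-up is also used in \cite{CPP} for the logarithmic potential on a sphere. Our direct estimate needs no blow-up or change of time, and it is uniform in $\eps$. The relation between $\dot\phi$ and $\dot\theta$ is classical in optics, where it underlies the change of variable of Biot and of Auer and Standish in the refraction integral \cite{AS,De}. We also borrow the Lagrange--Jacobi convexity argument, and the usual proof of the monotone density theorem \cite[\S1.7]{BGT}. No result of these works or of \cite{CT} is assumed.

Section \ref{prelim} recalls the first integrals and derives \eqref{H} for $V\in\mathcal V^*$. Section \ref{setting} defines the extended solutions and fixes a neighbourhood of the centre. Section \ref{proof} contains the proof of Theorem \ref{main} and its consequences for the Poincar\'e map.

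\section{Preliminaries}\label{prelim}

Put $\rho=\sqrt{|u|^2+\eps^2}$. For every $\eps\ge0$ the equation of motion and its first integrals, the energy and the angular momentum, are
\[
\ddot u=\frac{V'(\rho)}{\rho}\,u,\qquad E=\frac12|\dot u|^2-V(\rho),\qquad l=u\wedge\dot u .
\]
The equation is invariant under time reversal and under orthogonal maps of the plane. If $l=0$, the motion takes place on the line $\R q$.

The force is of class $C^1$ in $(u,\eps)$ where $\rho>0$, so the standard theory \cite[Chapters II and V]{Ha} applies. Classical solutions are unique. They can be continued as long as $\rho$ stays in a compact subset of $(0,+\infty)$, since the energy then bounds the velocity. Finally we have \emph{continuous dependence}: if $u_{0,\bar\nu}$ is classical on $[0,a]$, then so is $u_{\eps,\nu}$ for $(\eps,\nu)$ near $(0,\bar\nu)$, and $u_{\eps,\nu}\to u_{0,\bar\nu}$ in $C^1([0,a])$ as $(\eps,\nu)\to(0,\bar\nu)$.

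\begin{proposition}\label{class}
Every $V\in\mathcal V^*$ satisfies \eqref{H}.
\end{proposition}

\begin{proof}
For small $x$, \textbf{ii} gives $0<-xV'(2x)\le V(x)-V(2x)$. Hence, by \textbf{i} and \textbf{v},
\[
0<-\frac{2xV'(2x)}{V(2x)}\le2\left(\frac{V(x)}{V(2x)}-1\right)\longrightarrow0 .\qedhere
\]
\end{proof}

From now on $V$ is any potential satisfying \eqref{H}.

\begin{proposition}\label{nocoll}
Along a solution with $l\ne0$, the function $\rho$ is bounded away from zero.
\end{proposition}

\begin{proof}
Near $0$ the function $xV(x)$ is positive, and it is increasing because its derivative is $V(1+xV'/V)$. So it is bounded there, and $x^2V(x)\to0$. The claim follows from $l^2\le\rho^2|\dot u|^2=2\rho^2(E+V(\rho))$.
\end{proof}

\section{Setting}\label{setting}

\begin{definition}
A continuous path $u:[0,T^*)\to\R^2$ with datum $\nu$ is an \emph{extended solution} of $P(0)$ if its zeros are isolated, it solves the equation away from them, and $u(t_0+s)=-u(t_0-s)$ for small $|s|$ at each zero $t_0$.
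\end{definition}

The equation determines such a path between its zeros, and the symmetry determines it across them. So each datum has a unique maximal extended solution, which is $u_{0,\nu}$. Suppose that $u=u_{0,\nu}$ has a first collision at time $T_0$. Then $l=0$ by Proposition \ref{nocoll}. By the invariances of the equation, $u$ is defined on $[0,2T_0]$, where it is the transmission solution of \cite{CT}:
\begin{equation}\label{trans}
u(t)=|u(t)|\,e,\qquad u(2T_0-t)=-u(t)\qquad(0\le t\le T_0),\qquad e=q/|q| .
\end{equation}

An extended solution goes on for as long as it stays bounded. For $l\ne0$ this follows from Proposition \ref{nocoll}. For $l=0$ the speed does not vanish near the origin, so a solution that approaches the origin falls into it monotonically and is transmitted. The collision times cannot accumulate, since by symmetry they are equally spaced.

We now fix a neighbourhood of the centre. Let
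\[
\omega(\delta)=\sup_{0<x\le\delta}\frac{x|V'(x)|}{V(x)},
\]
which tends to $0$ with $\delta$ by \eqref{H}. Given $M>0$, choose $\delta_0>0$ so that $V\ge2M+2$ on $(0,\delta_0]$ and $\omega(\delta_0)\le1/2$. Take any $\eps\ge0$ and any solution of $P(\eps)$ with $E\ge-M$. Whenever $0<\rho\le\delta\le\delta_0$, we have $|\dot u|^2=2E+2V(\rho)\ge V(\rho)+2$ and $|u|\,|\ddot u|\le\rho|V'(\rho)|\le\omega(\delta)V(\rho)$. Therefore
\begin{equation}\label{basic}
|\dot u|^2\ge2,\qquad |u|\,|\ddot u|\le\omega(\delta)\,|\dot u|^2 .
\end{equation}

\section{Proof of the main theorem and properties of the extended flow}\label{proof}

We first pass to the limit across one collision, and then across any finite number of them. For a unit vector $w$, let $\sigma_wx=x-2(x\cdot w)w$ be the reflection that reverses $w$.

\subsection{The existence of the limit}

The next lemma says that a particle falling inwards near the centre reaches its pericentre quickly and almost without turning.

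\begin{lemma}\label{key}
Let $\eps\ge0$, and let $u=u_{\eps,\nu}$ have energy $E\ge-M$ and be classical on $[0,a]$. Suppose that $\delta:=\rho(a)\le\delta_0$ and $u(a)\cdot\dot u(a)<0$. Then there are a time $\tau$ and a unit vector $w$ such that
\begin{itemize}
\item[(1)] $a<\tau\le a+\delta$, and $|u|\le\delta$ on $[a,\tau]$;
\item[(2)] $\bigl|\,w-\dot u(a)/|\dot u(a)|\,\bigr|\le\pi\omega(\delta)$;
\item[(3)] $u$ is defined on $[0,2\tau]$, and $u(2\tau-s)=\sigma_wu(s)$ for $0\le s\le\tau$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $[a,\tau)$ be the largest interval on which $u$ is classical and $u\cdot\dot u<0$. There $I=|u|^2$ decreases, so $\rho\le\delta$ and \eqref{basic} holds. In particular
\[
\ddot I=2|\dot u|^2+2u\cdot\ddot u\ge|\dot u|^2\ge2 .
\]
For $a<t<\tau$ we have $\dot I(t)<0$, and Taylor's formula at $t$ gives $\delta^2\ge I(a)\ge(t-a)^2$. This proves (1).

\medskip\noindent\textbf{Case 1:} $l=0$.
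The particle moves along the line $\R q$ towards the origin, with speed at least $\sqrt2$. Hence $u(t)\to0$ as $t\to\tau^-$, since otherwise the interval $[a,\tau)$ could be enlarged. It follows that $u(2\tau-s)=-u(s)$ for $0\le s\le\tau$, by uniqueness if $\eps>0$ and by \eqref{trans} if $\eps=0$. So (2) and (3) hold with $w=\dot u(a)/|\dot u(a)|$.

\medskip\noindent\textbf{Case 2:} $l\ne0$.
By Proposition \ref{nocoll} the solution is classical beyond $\tau$, so $u(\tau)\cdot\dot u(\tau)=0$. Take $w=\dot u(\tau)/|\dot u(\tau)|$. The solutions $u(t)$ and $\sigma_wu(2\tau-t)$ have the same position and velocity at $t=\tau$, which proves (3).

Since $l\neq0$, neither $u$ nor $\dot u$ vanishes. Let $\theta$ and $\phi$ be continuous polar angles of $u$ and $\dot u$ on $[a,\tau]$, and let $\Delta\theta$, $\Delta\phi$ be their increments. As $\ddot u$ is parallel to $u$, \eqref{basic} gives
\begin{equation}\label{turn}
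\dot\theta=\frac{l}{|u|^2},\qquad
|\dot\phi|=\frac{|\dot u\wedge\ddot u|}{|\dot u|^2}=\frac{|u|\,|\ddot u|}{|\dot u|^2}\,|\dot\theta|\le\omega(\delta)\,|\dot\theta| .
\end{equation}
The angle $\phi-\theta$ stays in one quadrant, because its sine has the sign of $l$ and its cosine is nonpositive. Thus $|\Delta\theta|\le|\Delta\phi|+\pi/2$. Since $\dot\theta$ has constant sign, integrating \eqref{turn} yields
\[
|\Delta\phi|\le\omega(\delta)\,|\Delta\theta|\le\omega(\delta)\Bigl(|\Delta\phi|+\frac\pi2\Bigr).
\]
As $\omega(\delta)\le1/2$, we get $|\Delta\phi|\le\pi\omega(\delta)$, which implies (2).
\end{proof}

\begin{proposition}\label{one}
Let $\bar u=u_{0,\bar\nu}$ have its first collision at time $T_0$, and let $T_0<T<2T_0$. Then the convergence statements of Theorem \ref{main} hold on $[0,T]$.
\end{proposition}

\begin{proof}
Take any sequence $(\eps_k,\nu_k)\to(0,\bar\nu)$ with $\eps_k\ge0$, and write $u_k=u_{\eps_k,\nu_k}$. The energies converge, so they are bounded below by some $-M$. Let $e$ be the direction of $\bar u(0)$, as in \eqref{trans}. As $t\to T_0^-$ we have $\bar u(t)\to0$ and $|\dot{\bar u}(t)|\to\infty$, and eventually $\dot{\bar u}(t)=-|\dot{\bar u}(t)|\,e$.

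Continuous dependence applies on $[0,a]$ for each fixed $a<T_0$. We can therefore let $a_k\to T_0^-$ so slowly that, for large $k$, the solution $u_k$ is classical on $[0,a_k]$ and
\[
u_k(a_k)\cdot\dot u_k(a_k)<0,\qquad \|u_k-\bar u\|_{C^1([0,a_k])}\to0 .
\]
Then $\delta_k=\sqrt{|u_k(a_k)|^2+\eps_k^2}\to0$ and $\dot u_k(a_k)/|\dot u_k(a_k)|\to-e$. Apply Lemma \ref{key} to $u_k$ at the time $a_k$. By (1) and (2), it provides $\tau_k$ and $w_k$ with
\[
\tau_k\to T_0,\qquad \sigma_{w_k}\to\sigma_e,\qquad \max_{[0,\tau_k]}|u_k-\bar u|\to0 .
\]
For the last limit, note that both $u_k$ and $\bar u$ tend to zero uniformly on $[a_k,\tau_k]$.

For large $k$ we have $2\tau_k>T$, so $u_k$ is defined on $[0,T]$. Given $t\in[\tau_k,T]$, put $s=2\tau_k-t$. By (3), \eqref{trans} and the uniform continuity of $\bar u$ on $[0,2T_0]$,
\[
u_k(t)=\sigma_{w_k}u_k(s)=-\bar u(s)+o(1)=\bar u(2T_0-s)+o(1)=\bar u(t)+o(1),
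\]
uniformly in $t$. Hence $u_k\to\bar u$ uniformly on $[0,T]$.

The velocities converge uniformly on compact subsets of $[0,T_0)$ by continuous dependence. If $t$ ranges in a compact subset of $(T_0,T]$, then for large $k$ the time $s$ ranges in a fixed compact subset of $[0,T_0)$. So, again uniformly,
\[
\dot u_k(t)=-\sigma_{w_k}\dot u_k(s)=\dot{\bar u}(2T_0-t)+o(1)=\dot{\bar u}(t)+o(1).\qedhere
\]
\end{proof}

\subsection{The regularity of the extended flow}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{class} we may assume \eqref{H}. After increasing $T$ slightly, we may also assume that $T$ is not a collision time of $u_{0,\bar\nu}$. There are finitely many collision times $t_i$ in $(0,T)$. For small $h>0$, split $[0,T]$ into the intervals $[t_i-2h,t_i+h]$ and the collision-free intervals that remain. Proposition \ref{one} applies on the former, and continuous dependence on the latter. At the end of each interval both position and velocity converge, and they serve as initial data for the next one. This proves the convergence on $[0,T]$.

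Taking $\eps>0$ gives condition (a) of Definition \ref{strong}, with limit $u_{0,\bar\nu}$. Taking $\eps=0$ gives condition (b). Since $u_{0,\bar\nu}$ is defined for as long as it stays bounded, this covers the whole motion inside any ball.
\end{proof}

\begin{proof}[Proof of Corollary \ref{log}]
The logarithm satisfies \eqref{H}, and the energy integral gives $|u_{0,\nu}|\le\exp E$. So every extended solution is bounded, and hence defined for all $t\ge0$.
\end{proof}

The continuity of the Poincar\'e map and of the Poincar\'e section \cite[Theorems 3 and 4]{CT} follows at once. Write $\Phi_t(\nu,\eps)=(u_{\eps,\nu}(t),\dot u_{\eps,\nu}(t))$.

\begin{corollary}
If $u_{0,\bar\nu}(T)$ is defined and nonzero, then $\Phi_T$ is continuous at $(\bar\nu,0)$. If moreover $\Sigma$ is a hyperplane through $y_1=\Phi_T(\bar\nu,0)$ transversal to the flow, then there is a continuous function $t(\nu)$ near $\bar\nu$, with $t(\bar\nu)=T$, such that $\Phi_{t(\nu)}(\nu,0)$ lies in $\Sigma$ and is continuous in $\nu$.
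\end{corollary}

\begin{proof}
The first claim is part of Theorem \ref{main}. Near $y_1$ the flow is classical. By the implicit function theorem, a state $y$ near $y_1$ reaches $\Sigma$ after a small signed time $\eta(y)$, where $\eta(y_1)=0$ and both $\eta$ and the point reached are continuous in $y$. Compose these maps with $\nu\mapsto\Phi_T(\nu,0)$, which is continuous near $\bar\nu$ by Theorem \ref{main}, and set $t(\nu)=T+\eta(\Phi_T(\nu,0))$.
\end{proof}

\begin{remark}
The identity in \eqref{turn} also shows why homogeneous potentials behave differently. For $V(x)=x^{-\alpha}$ with $0<\alpha<2$, $\eps=0$ and $E=0$, it becomes $\dot\phi=\frac\alpha2\dot\theta$. From infinity to the pericentre $\theta-\phi$ changes by $\pi/2$, so $|\Delta\theta|=\pi/(2-\alpha)$, however small $l\neq0$ is.
\end{remark}

\end{document}
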